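\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Inverse Scattering for Difference Operators]{Inverse Scattering at a Fixed Energy for Difference Schr\"odinger Operators with Exponentially Decaying Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a self-adjoint nearest neighbour operator on $\Z^d$, $d\ge2$, whose coefficients approach those of the difference Laplacian at an exponential rate. It is shown that the scattering amplitude at a single non-threshold energy $\lambda\in(-2d,2d)$ determines $H-\lambda$ up to a gauge transformation. In particular, it determines an exponentially decaying real potential uniquely. The size of the perturbation and the exponent in its decay are arbitrary, and the Fermi surface need not be convex. Earlier fixed energy results on the lattice require a finite support. The proof is based on division by the symbol of the Laplacian in thin complex tubes and on a discrete Stokes formula in a plane of imaginary momenta.
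\end{abstract}

\medskip\noindent\textbf{2020 AMS Classification:} 35R30, 39A12, 47B39, 81U40

\bigskip

\noindent\textbf{1. Introduction: }This paper deals with the recovery of the coefficients of the equation
\begin{equation}
(H\psi)(\xi):=\sum_{|\xi'-\xi|=1}a(\xi,\xi')\psi(\xi')+q(\xi)\psi(\xi)=\lambda\psi(\xi),\quad \xi\in\Z^d,\label{H}
\end{equation}
from scattering data given for one value of $\lambda$. Here $d\ge2$ and $|\xi|=|\xi_1|+\dots+|\xi_d|$. The operator $H$ will be called \emph{admissible} if $q$ is real, $a(\xi',\xi)=\overline{a(\xi,\xi')}\ne0$, and
\begin{equation}
|a(\xi,\xi')-1|+|q(\xi)|\le Ce^{-\gamma|\xi|}\label{decay}
\end{equation}
for some $C$ and some $\gamma>0$. The main example is the Schr\"odinger operator $\Delta+q$, where the difference Laplacian $\Delta$ corresponds to $a=1$, $q=0$.

After the Fourier transform $\widehat f(k)=\sum f(\xi)e^{-ik\cdot\xi}$, the Laplacian becomes multiplication by $\phi(k)=2\sum\cos k_j$. The critical values of $\phi$ form the set $S_0=\{2d-4j:\ 0\le j\le d\}$. Throughout the paper we fix
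\[
\lambda\in S:=[-2d,2d]\setminus S_0 .
\]
The real and the complex Fermi surfaces
\[
\Gamma=\{k\in\R^d/2\pi\Z^d:\phi(k)=\lambda\},\quad
\Gamma_c=\{k\in\C^d/2\pi\Z^d:\phi(k)=\lambda\}
\]
are then smooth, since $\nabla\phi\neq0$ on them.

Put $Q=H-\Delta$ and $R=(\Delta-\lambda-i0)^{-1}$. For each $k\in\Gamma$, equation (\ref{H}) has a unique polynomially bounded solution $\psi_k$ with
\begin{equation}
\psi_k=e^{ik\cdot\xi}-RQ\psi_k\label{LS}
\end{equation}
(see Theorem \ref{scat}). The \emph{scattering amplitude} is the function
\begin{equation}
F(k',k)=\widehat{Q\psi_k}(k'),\quad k,k'\in\Gamma .\label{amp}
\end{equation}
Shaban and Vainberg \cite{sv} showed that, for $f$ of finite support and in non-singular directions, $Rf$ is asymptotically a sum of outgoing waves, whose amplitudes are known multiples of values of $\widehat f$ on $\Gamma$. Thus $F$ is the lattice form of the far field data.

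The inverse problem on the lattice is well understood for perturbations of finite support. Isozaki and Korotyaev \cite{ik} recovered such a potential from the data at all energies. Isozaki and Morioka \cite{im2} did so at one energy for which $\Gamma$ is convex. Other energies, other lattices and finite defects of the graph are treated in \cite{aim}, \cite{beill}. These fixed energy results reduce the problem to a boundary value problem in a finite domain containing the perturbation. If the support is infinite, there is no such domain, and we know of no uniqueness theorem at a fixed energy in that case.

In $\R^d$, $d\ge3$, uniqueness for exponentially decaying potentials was proved by Novikov \cite{n}; see \cite{uv} for another proof and \cite{er} for magnetic potentials. In $\R^2$, it was proved under a smallness assumption \cite{gn} and for decay faster than every Gaussian \cite{gst}, while it fails in the Schwartz class \cite{gn}. The proofs for exponential decay continue Faddeev's growing solutions \cite{f} analytically with respect to the momentum. On the lattice this meets an additional difficulty. The projection $k\to\Im k$ of $\Gamma_c$ has critical points away from $\Gamma$, and so Faddeev's Green function cannot be expected to depend analytically on $\Im k\ne0$.

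We prove that two admissible operators $H_1,H_2$ have the same amplitude at the energy $\lambda$ if and only if
\begin{equation}
H_2-\lambda=\overline g\,(H_1-\lambda)\,g,\label{gauge}
\end{equation}
where $g$ is a function on $\Z^d$ that has no zeros and tends to $1$ exponentially at infinity. It suffices to know that the amplitudes agree on a non-empty open subset of $\Gamma\times\Gamma$. In particular,
\[
H_j=\Delta+q_j,\quad F_1=F_2\quad\Longrightarrow\quad q_1=q_2 .
\]
This holds for every $d\ge2$ and every $\lambda\in S$, with no restriction on the constants in (\ref{decay}).

The starting point is the argument of \cite[Theorem 9]{sv}, which goes back to \cite{kv} and was developed in \cite{im1}, \cite{lmt}. If $\widehat f$ vanishes on $\Gamma$, then it vanishes on the connected manifold $\Gamma_c$, it can be divided by $\phi-\lambda$, and the solution of $(\Delta-\lambda)\psi=f$ inherits the decay of $f$. Under (\ref{decay}), the functions to be divided are holomorphic only in thin tubes. We therefore divide repeatedly, moving a thin tube along a two-dimensional plane of values of $\Im k$. The plane and the directions of motion are chosen so that no new component of $\Gamma_c$ enters the tube. By a duality argument in the manner of Malgrange \cite{m}, this shows that $H_2-H_1$ is orthogonal to products of solutions with opposite exponential growth, at every point of the plane.

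These orthogonality relations say that a certain 1-cochain on the plane is closed. Its sum over the boundary of a large square can be evaluated by means of fundamental solutions supported in cones, and this gives the coefficients. The step plays the role of the $\overline\partial$-method \cite{hn}, but it needs no regularity of Green's functions with respect to the momentum. Solutions that vanish on one side of a diagonal are a standard tool for finite networks \cite{cm}, \cite{im2}.

Let us comment on assumption (\ref{decay}). The linearization of $F$ for $H=\Delta+q$ at $q=0$ is $\widehat q(k'-k)$. If $\lambda\ne0$, the differences $k'-k$ avoid a neighbourhood of $(\pi,\dots,\pi)$. Hence the linearized problem has no uniqueness among potentials of order $e^{-|\xi|^\beta}$, for any $\beta<1$. We do not decide whether the same is true of the nonlinear problem, and we do not consider $\lambda\in S_0$.

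The paper is organized as follows. Section 2 is devoted to division by $\phi-\lambda$ in tubes. The direct problem for $H$ is studied in section 3, and the inverse problem in section 4. The geometric properties of $\Gamma$ and $\Gamma_c$ that we need are proved in the appendix.
\bigskip

\noindent\textbf{2. The Unperturbed Problem: }We use the bilinear pairing $\langle f,u\rangle=\sum f(\xi)u(\xi)$. The letter $U$, with or without indices, always denotes a non-empty open convex subset of $\R^d$, and all neighbourhoods in $\R^d$ are taken to be of this kind. Let
\[
T_U=\{k\in\C^d/2\pi\Z^d:\ \Im k\in U\},\qquad \|f\|_\eta=\sum|f(\xi)|e^{\eta\cdot\xi}.
\]
Denote by $A(U)$ the Fr\'echet space of functions on $\Z^d$ with $\|f\|_\eta<\infty$ for all $\eta\in U$. By the Laurent expansion, the Fourier transform identifies $A(U)$ with the space of holomorphic functions on $T_U$. The dual space $A'(U)$ consists of the functions $u$ for which
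\[
|u(\xi)|\le C\sum_i e^{\eta^i\cdot\xi}
\]
with finitely many points $\eta^i\in U$.

We call $U'\subset U''\subset U$ a \emph{linked triple} if every connected component of $\Gamma_c\cap T_U$ that meets $T_{U''}$ also meets $T_{U'}$. Since $\phi$ is even, the triple $-U',-U'',-U$ is then linked as well.

The following observation will be used twice. Let $\eta\in U$, and let $Y$ be the union of the components of $\Gamma_c\cap T_U$ that contain a point with $\Im k=\eta$. The components are open in $\Gamma_c$, and the projection $k\to\Im k$ is proper. Hence $Y$ has finitely many components, and
\begin{equation}
\Gamma_c\cap T_{U''}\subset Y\quad\text{for all sufficiently small neighbourhoods }U''\text{ of }\eta.\label{Y}
\end{equation}

The operator $R$ is the convolution with the inverse Fourier transform of the distribution $(\phi-\lambda-i0)^{-1}$; compare \cite[Theorem 1]{sv}. Its kernel is therefore symmetric and polynomially bounded. For exponentially decaying $f$ we have $(\Delta-\lambda)Rf=R(\Delta-\lambda)f=f$ and
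\begin{equation}
\Im\langle Rf,\overline f\rangle=\frac{\pi}{(2\pi)^d}\int_\Gamma\frac{|\widehat f|^2}{|\nabla\phi|}\,ds.\label{flux}
\end{equation}

\begin{lemma}\label{div}
{\rm(a)} Let $U'\subset U''\subset U$ be a linked triple. If $f\in A(U')$ and $(\Delta-\lambda)f\in A(U)$, then $f\in A(U'')$.

{\rm(b)} If $0\in U$, there is a cube $U_0\subset U$ centered at $0$ such that $Rf\in A(U_0)$ whenever $f\in A(U)$ and $\widehat f=0$ on $\Gamma$.

{\rm(c)} For each $\eta\in U$, there are finitely many points $\eta^i\in U$ such that
\[
\|f\|_\eta\le C\sum_i\|(\Delta-\lambda)f\|_{\eta^i},\quad f\in A(U).
\]
\end{lemma}

\proof
Since $\nabla\phi\ne0$ on $\Gamma_c$, a holomorphic function on a tube is divisible by $\phi-\lambda$ exactly when it vanishes on the part of $\Gamma_c$ in that tube.

(a) Let $h=(\Delta-\lambda)f$. Then $\widehat h$ is holomorphic in $T_U$ and vanishes on $\Gamma_c\cap T_{U'}$. Hence it vanishes on all components of $\Gamma_c\cap T_U$ that meet $T_{U'}$, and in particular on $\Gamma_c\cap T_{U''}$. Thus $\widehat h/(\phi-\lambda)$ is a holomorphic extension of $\widehat f$ to $T_{U''}$.

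(b) Near a point of $\Gamma$, the surface $\Gamma_c$ is the graph of a holomorphic function of $d-1$ of the coordinates, and $\Gamma$ corresponds to real values of these coordinates. So $\widehat f=0$ on the set $Y$ associated with $\eta=0$. By (\ref{Y}), there is a cube $U_0$, independent of $f$, such that $f=(\Delta-\lambda)w$ with $w\in A(U_0)$. Then $Rf=w$.

(c) The operator $\Delta-\lambda$ is injective on $A(U)$. Its range is closed, being defined by the condition of vanishing on $\Gamma_c\cap T_U$. It remains to apply the open mapping theorem.
\endproof

From now on, $\gamma>0$ is a number for which (\ref{decay}) holds for all the operators under consideration, and $\varepsilon=\gamma/20$. A set $U$ will be called \emph{small} if its diameter in the norm $\max|\eta_j|$ is less than $\gamma/2$. The tubes will be moved along the plane $\Pi$ formed by the points
\[
\eta(s,t)=(s+t,\ s-t,\ 0,\dots,0),\quad s,t\in\R .
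\]
We shall also use the following small neighbourhood of $\eta(M,0)$:
\[
B_M=\{\eta:\ |\eta_1+\eta_2-2M|<4\varepsilon,\ |\eta_1-\eta_2|<4\varepsilon,\ |\eta_j|<2\varepsilon\text{ for }j\ge3\}.
\]
The proof of the next lemma is postponed to the appendix.

\begin{lemma}\label{geom}
{\rm(a)} The surface $\Gamma$ is connected.

{\rm(b)} Let $s\ne0$ and $\eta(s,t)\in U$. If a component of $\Gamma_c\cap T_U$ contains a point with $\Im k=\eta(s,t)$, then it contains a point with $\Im k=\eta(\theta s,t)$ for every $\theta<1$ close enough to $1$. The same is true with the roles of $s$ and $t$ interchanged.

{\rm(c)} If $M$ is large enough, every component of $\Gamma_c\cap T_{B_M}$ contains a point with $\Im k=\eta(M,0)$.
\end{lemma}

Part (b) leads to the following continuation principle.

\begin{lemma}\label{cont}
Let $\mathcal P$ be a property of small sets that meet $\Pi$. Assume that it is inherited by smaller sets of this kind, and that it passes from $U'$ to $U''$ for every linked triple $U'\subset U''\subset U$ of such sets. Let $\mathcal P$ hold for a neighbourhood of $\eta(s_0,t_0)$. If $s_0$ lies between $0$ and $s$, and $t_0$ lies between $0$ and $t$ (the end points being allowed), then $\mathcal P$ holds for a neighbourhood of $\eta(s,t)$.
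\end{lemma}

\proof
It is enough to change one coordinate at a time, say the first. The points of $\Pi$ that have a neighbourhood with property $\mathcal P$ form an open set $Z\subset\Pi$. Suppose that, moving away from the line $s=0$, we reach a first point $\eta=\eta(s,t)\notin Z$. Then $s\ne0$, and $\eta(\theta s,t)\in Z$ for $\theta<1$ close to $1$.

Take a small neighbourhood $U$ of $\eta$, and choose $U''$ as in (\ref{Y}). By Lemma \ref{geom}(b), we can fix $\theta$ so that $\eta(\theta s,t)\in Z\cap U''$ and each of the finitely many components of $Y$ has a point with $\Im k=\eta(\theta s,t)$. Let $U'\subset U''$ be a neighbourhood of $\eta(\theta s,t)$ with property $\mathcal P$. The triple $U'\subset U''\subset U$ is linked, so $\eta\in Z$. This is a contradiction.
\endproof
\bigskip

\noindent\textbf{3. The Perturbed Equation: }Let $H$ be admissible, and let $L=H-\lambda$. The transposed operator $H^t$, with coefficients $a(\xi',\xi)$, is also admissible. So everything in this section applies to $L^t$ too. Note that $\inf|a|>0$.

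If $U$ is small, (\ref{decay}) implies that $Q$ maps $A'(U)$ into $A(-U)$, and that
\begin{equation}
\|Qf\|_\eta\le C\|e^{-\gamma|\xi|/2}f\|_{\eta^0},\quad\eta,\eta^0\in U.\label{Qest}
\end{equation}

\begin{lemma}\label{rel}
Let $U'\subset U''\subset U$ be a linked triple of small sets. If $f\in A(U')$ and $Lf\in A(U)$, then $f\in A(U'')$.
\end{lemma}

\proof
By (\ref{Qest}), $Qf\in A(U)$. Thus $(\Delta-\lambda)f=Lf-Qf\in A(U)$, and Lemma \ref{div}(a) applies.
\endproof

\begin{theorem}\label{solv}
Let $U$ be a small set that meets $\Pi$. Then:

{\rm(a)} the equation $Lf=0$ has only the trivial solution in $A(U)$;

{\rm(b)} for $h\in A(U)$, the equation $Lf=h$ is solvable in $A(U)$ if and only if $\langle h,u\rangle=0$ for all $u\in A'(U)$ with $L^tu=0$;

{\rm(c)} the operator $L$ maps $A'(U)$ onto itself.
\end{theorem}

\proof
(a) Let $f\in A(U)$ and $Lf=0$. By Lemma \ref{rel}, the property ``$f\in A(U')$'' of a set $U'$ satisfies the assumptions of Lemma \ref{cont}. It holds near a point $\eta(s_0,t_0)$ with $s_0t_0\ne0$. Hence it holds near points $\eta(s,t)$ with $|s|=|t|$ arbitrarily large. These points have the form $Ne$, where $N\to\infty$ and $e$ is one of the coordinate vectors $\pm e_1,\pm e_2$. The equation $Lf=0$ gives
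\[
|f(\xi-e)|\le C\sum_{|\xi'-\xi|\le1,\ \xi'\ne\xi-e}|f(\xi')| .
\]
Multiplying by $e^{N(e\cdot\xi)}$ and summing, we get $e^N\|f\|_{Ne}\le C'\|f\|_{Ne}$, where $C'$ does not depend on $N$. Thus $f=0$.

(b), (c) We claim that $Lf_n\to0$ in $A(U)$ implies $f_n\to0$ in $A(U)$. Fix $\eta^0\in U$, and let $p(f)=\|e^{-\gamma|\xi|/2}f\|_{\eta^0}$. Lemma \ref{div}(c) and (\ref{Qest}) yield
\[
\|f\|_\eta\le C\Big(\sum_i\|Lf\|_{\eta^i}+p(f)\Big),\quad\eta\in U.
\]
So it suffices to show that $p(f_n)\to0$. If this is false, we may pass to a subsequence and normalize it so that $p(f_n)=1$ and still $Lf_n\to0$. Then $f_n$ is bounded in $A(U)$, and a further subsequence converges pointwise to some $f\in A(U)$ with $Lf=0$. Since $\|f_n\|_{\eta^0}$ is bounded, $p(f)=1$. This contradicts (a).

Thus $L$ is an isomorphism of $A(U)$ onto a closed subspace. The Hahn--Banach theorem gives (b), and it also shows that $L^tA'(U)=A'(U)$. Replacing $H$ by $H^t$, we obtain (c).
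\endproof

Let $X$ be the Banach space with the norm $\sum|f(\xi)|e^{\gamma|\xi|/2}$. The next statement justifies definition (\ref{amp}). It includes a uniqueness theorem of Rellich type, which is only a tool here; for the embedded eigenvalue problem itself see \cite{im1}, \cite{lmt}, \cite{gl}.

\begin{theorem}\label{scat}
The operator $I+QR$ is invertible in $X$. Equation {\rm(\ref{LS})} has a unique polynomially bounded solution, and $F$ is real analytic on $\Gamma\times\Gamma$.
\end{theorem}

\proof
We have $|(QRf)(\xi)|\le C(1+|\xi|)^Ne^{-\gamma|\xi|}\|f\|_X$ for some $N$, so $QR$ is compact in $X$. Let $f+QRf=0$ and $\psi=Rf$. Then $f=-Q\psi$ and $L\psi=0$. Since $Q$ is Hermitian, the number $\langle Rf,\overline f\rangle=-\langle\psi,\overline{Q\psi}\rangle$ is real. By (\ref{flux}), $\widehat f=0$ on $\Gamma$. Lemma \ref{div}(b) shows that $\psi\in A(U_0)$ for a small cube $U_0$, and $\psi=0$ by Theorem \ref{solv}(a). Hence $f=0$, and $I+QR$ is invertible.

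Equation (\ref{LS}) is equivalent to
\[
\psi_k=e^{ik\cdot\xi}-Rf_k,\qquad f_k=Q\psi_k=(I+QR)^{-1}Qe^{ik\cdot\xi}.
\]
The last expression is a holomorphic $X$-valued function of $k$ near $\R^d$. Therefore $F(k',k)=\widehat{f_k}(k')$ is analytic.
\endproof

We next describe the fundamental solutions supported in cones. Let $e$ be one of the vectors $\pm e_j$, let $y\in\Z^d$, and let $\delta_y$ be the unit mass at $y$. The equation $Lv=\delta_y$ at a point $\xi$ can be solved for $v(\xi+e)$. Hence it has a unique solution $v_e=v_e(\cdot\,;y)$ that vanishes for $(\xi-y)\cdot e\le0$. By induction, $v_e$ is supported in the cone
\begin{equation}
(\xi-y)\cdot e\ge1+|(\xi-y)^\perp|,\label{cone}
\end{equation}
where $\perp$ denotes the component orthogonal to $e$.

Let $e'$ be another vector $\pm e_j$, orthogonal to $e$. Put
\begin{equation}
\ell(\xi)=(\xi-y)\cdot(e-e'),\quad z_i=y+i(e+e'),\quad p_i=z_i+e,\quad i\ge0.\label{zig}
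\end{equation}
Then $\ell(z_i)=0$ and $\ell(p_i)=1$. By (\ref{cone}), $v_e=0$ where $\ell\le0$, and on the level $\ell=1$ the function $v_e$ vanishes outside the points $p_i$. The equations at the points $z_i$ read
\begin{equation}
\begin{gathered}
a(z_0,p_0)v_e(p_0)=1,\\
a(z_i,p_i)v_e(p_i)+a(z_i,p_{i-1})v_e(p_{i-1})=0,\quad i\ge1.
\end{gathered}\label{rec}
\end{equation}
In particular, $v_e(p_i)\ne0$.

Let us attach a vector $e$ to each quadrant of $\Pi$: the vectors $e_1$, $e_2$, $-e_1$, $-e_2$ correspond to the signs $(+,+)$, $(+,-)$, $(-,-)$, $(-,+)$ of $(s,t)$, respectively.

\begin{lemma}\label{growth}
There is $M_0$ with the following property. If $\min(|s|,|t|)\ge\varepsilon$, $\max(|s|,|t|)\ge M_0$, and $e$ corresponds to the quadrant of $(s,t)$, then $|v_e(\xi)|\le Ce^{\eta(s,t)\cdot\xi}$.
\end{lemma}

\proof
By symmetry, we may assume that $e=e_1$, $s\ge M_0$ and $t\ge\varepsilon$. Let
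\[
n=(\xi-y)\cdot(e_1+e_2),\qquad m=(\xi-y)\cdot(e_1-e_2).
\]
Then $\eta(s,t)\cdot(\xi-y)=sn+tm$, and $n,m\ge1$ on the support of $v=v_e$. So it suffices to prove that $|v|\le Ce^{M_0n+\varepsilon m}$.

Let $\mu_n$ be the supremum of $|v|e^{-\varepsilon m}$ over the points with a given value of $n$. By (\ref{decay}), the product $K$ of the numbers $\max(|a|,|a|^{-1})$ over all oriented edges is finite. We have $\mu_0=0$, and $\mu_1\le K$ by (\ref{rec}). At a point $\xi$ with $n\ge1$, the equation gives
\[
v(\xi+e_1)=-\frac{a(\xi,\xi+e_2)}{a(\xi,\xi+e_1)}\,v(\xi+e_2)+O\big((\mu_n+\mu_{n-1})e^{\varepsilon m}\big).
\]
The points $\xi+e_1$ and $\xi+e_2$ lie on the level $n+1$, and the value of $m$ at the second one is smaller by $2$. We iterate this relation until $m\le0$, where $v=0$. The products of the coefficients that arise do not exceed $K$ in modulus. Summing a geometric series with ratio $e^{-2\varepsilon}$, we get $\mu_{n+1}\le C(\mu_n+\mu_{n-1})$. Hence $\mu_n\le Ce^{M_0n}$ for some $M_0$.
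\endproof
\bigskip

\noindent\textbf{4. The Inverse Problem: }Let $H_1,H_2$ be admissible. The objects related to $H_j$ will carry the index $j$, and $W=H_2-H_1$.

\begin{theorem}\label{main}
Let $d\ge2$ and $\lambda\in S$. The following statements are equivalent:

{\rm(i)} $F_1=F_2$ on a non-empty open subset of $\Gamma\times\Gamma$;

{\rm(ii)} $F_1=F_2$ on $\Gamma\times\Gamma$;

{\rm(iii)} relation {\rm(\ref{gauge})} holds with a function $g:\Z^d\to\C\setminus\{0\}$ such that $g-1$ decays exponentially.

If these statements hold and $a_1=a_2$, then $q_1=q_2$. In particular, the amplitude of $\Delta+q$ at the energy $\lambda$ determines a real exponentially decaying potential $q$ uniquely.
\end{theorem}

\noindent\textbf{Remark. }Relation (\ref{gauge}) means that
\[
a_2(\xi,\xi')=\overline{g(\xi)}\,a_1(\xi,\xi')\,g(\xi'),\qquad q_2-\lambda=|g|^2(q_1-\lambda).
\]
For magnetic Schr\"odinger operators, $|a_1|=|a_2|=1$. Then $|g(\xi)g(\xi')|=1$ on every edge, and so $|g|=1$. Thus the amplitude determines the potential and the magnetic flux through each unit square.
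\medskip

Two lemmas are needed for the proof. We say that a small set $U$ has the \emph{orthogonality property} if
\begin{equation}
\begin{gathered}
\langle Wu,u'\rangle=0\quad\text{whenever}\\
u\in A'(U),\quad L_1u=0,\quad u'\in A'(-U),\quad L_2^tu'=0.
\end{gathered}\label{orth}
\end{equation}
The sum converges absolutely, since $Wu\in A(-U)$.

\begin{lemma}\label{orthl}
If $F_1=F_2$, then each point of $\Pi$ has a neighbourhood with the orthogonality property. If $M$ is large, this property also holds for $B_M$ and for its images under the rotations of the $(\eta_1,\eta_2)$-plane by multiples of $\pi/2$.
\end{lemma}

\proof
We begin with the point $0$. Let $U$ be a small cube centered at $0$, so that $X\subset A(U)$, and let $U_0$ be given by Lemma \ref{div}(b). For $k\in\Gamma$, the Fourier transform of $f_{1,k}-f_{2,k}$ vanishes on $\Gamma$, because $F_1=F_2$. Hence
\[
w:=\psi_{1,k}-\psi_{2,k}=-R(f_{1,k}-f_{2,k})\in A(U_0),\qquad L_2w=W\psi_{1,k}.
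\]
Let $u'\in A'(U_0)$ and $L_2^tu'=0$. Then $\langle W\psi_{1,k},u'\rangle=\langle w,L_2^tu'\rangle=0$. In other words, $h=W^tu'\in X$ satisfies $\langle h,\psi_{1,k}\rangle=0$ for all $k\in\Gamma$.

By Theorem \ref{scat} for $H_1^t$, there is $f\in X$ with $f+Q_1^tRf=h$. Using (\ref{LS}) and the symmetry of $R$, we get
\[
\widehat f(-k)=\langle f,\psi_{1,k}+RQ_1\psi_{1,k}\rangle=\langle h,\psi_{1,k}\rangle=0,\quad k\in\Gamma.
\]
Thus $Rf\in A(U_0)$ and $L_1^tRf=h$. If $u\in A'(U_0)$ and $L_1u=0$, then $\langle Wu,u'\rangle=\langle u,L_1^tRf\rangle=0$. So $U_0$ has the orthogonality property.

This property is clearly inherited by subsets. Let $U'\subset U''\subset U$ be a linked triple of small sets that meet $\Pi$, and let (\ref{orth}) hold for $U'$. We shall enlarge the classes of $u'$ and of $u$ in turn.

Take $u\in A'(U')$ with $L_1u=0$. Then $Wu\in A(-U)$, and Theorem \ref{solv}(b) gives $Wu=L_2w$ with $w\in A(-U')$. By Lemma \ref{rel}, $w\in A(-U'')$. Hence $\langle Wu,u'\rangle=0$ for every $u'\in A'(-U'')$ with $L_2^tu'=0$.

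Now fix such a function $u'$. We have just shown that $W^tu'\in A(U)$ annihilates all solutions of $L_1u=0$ in $A'(U')$. The same two results, applied to $H_1^t$, give $W^tu'=L_1^tw'$ with $w'\in A(U'')$. Therefore (\ref{orth}) holds for $U''$.

The first assertion now follows from Lemma \ref{cont} with $s_0=t_0=0$. Let $U'\subset B_M$ be a neighbourhood of $\eta(M,0)$ with the orthogonality property. By Lemma \ref{geom}(c), the triple $U'\subset B_M\subset B_M$ is linked when $M$ is large. So $B_M$ has the property too. The rotated sets are treated in the same way, since the rotations preserve $\Gamma_c$ and $\Pi$.
\endproof

Fix $x,y\in\Z^d$. From now on, $v_e$ denotes the cone solution of $L_1v=\delta_y$ in the direction $e$, and $v'_e$ denotes the cone solution of $L_2^tv'=\delta_x$ in the direction $-e$. We shall consider the four pairs
\begin{equation}
(e,\tilde e)=(e_1,e_2),\ (e_2,-e_1),\ (-e_1,-e_2),\ (-e_2,e_1).\label{pairs}
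\end{equation}

\begin{lemma}\label{stokes}
Let $F_1=F_2$. For each pair in {\rm(\ref{pairs})}, the sums
\begin{equation}
J(e,\tilde e):=\langle Wv_e,\,v'_{\tilde e}-v'_e\rangle=\langle Wv_{\tilde e},\,v'_{\tilde e}-v'_e\rangle\label{J}
\end{equation}
converge absolutely and are equal. The sum of the four numbers $J(e,\tilde e)$ is zero.
\end{lemma}

\proof
Take a multiple $M$ of $\varepsilon$ so large that Lemma \ref{orthl} applies and that $M\ge M_0$, where $M_0$ is given by Lemma \ref{growth} for both $H_1$ and $H_2^t$. Divide the square $|s|,|t|\le M$ in $\Pi$ into equal square cells with side $\varepsilon/N$. By Lemma \ref{orthl} and compactness, we can choose the integer $N$ so that each closed cell lies in a set with the orthogonality property. Let $\mathcal U$ be the finite family formed by one such set for each cell, by $B_M$, and by the three rotations of $B_M$.

For a vertex $\eta$ of the grid, let $U_\eta$ be the intersection of the members of $\mathcal U$ that contain $\eta$. By Theorem \ref{solv}(c), there are functions
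\[
v^\eta\in A'(U_\eta),\quad v'^{\,\eta}\in A'(-U_\eta),\qquad L_1v^\eta=\delta_y,\quad L_2^tv'^{\,\eta}=\delta_x .
\]
At the boundary vertices with $\min(|s|,|t|)\ge\varepsilon$, we take $v^\eta=v_e$ and $v'^{\,\eta}=v'_e$, where $e$ corresponds to the quadrant of the vertex. Lemma \ref{growth} shows that this choice is allowed.

For an oriented edge $(\eta,\tilde\eta)$ of the grid, put
\[
\alpha(\eta,\tilde\eta)=\langle Wv^\eta,\,v'^{\,\tilde\eta}-v'^{\,\eta}\rangle .
\]
Suppose that $\eta,\tilde\eta\in U\in\mathcal U$. The difference $v'^{\,\tilde\eta}-v'^{\,\eta}$ solves $L_2^tu'=0$ and belongs to $A'(-U)$. By (\ref{orth}), the value of $\alpha$ does not change if $v^\eta$ is replaced by any other solution of $L_1v=\delta_y$ in $A'(U)$. It follows that $\alpha(\tilde\eta,\eta)=-\alpha(\eta,\tilde\eta)$. It also follows that the sum of $\alpha$ along a grid path lying in $U$ telescopes, since the same $v$ can be used for all its edges. In particular, the sum around each cell is zero. Hence the sum around the boundary of the square is zero.

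On the part of the boundary where $\min(|s|,|t|)\ge\varepsilon$, the function $v'^{\,\eta}$ is the same at both ends of each edge, and $\alpha=0$. Four segments remain. One of them goes from $\eta(M,\varepsilon)$ to $\eta(M,-\varepsilon)$ and lies in $B_M$. The sum along it telescopes to $\langle Wv,v'_{e_2}-v'_{e_1}\rangle$, where $v$ may be either $v_{e_1}$ or $v_{e_2}$. The other three segments give the other three pairs.
\endproof
\medskip

\noindent\textbf{Proof of Theorem \ref{main}.} Statements (i) and (ii) are equivalent by Theorem \ref{scat} and Lemma \ref{geom}(a).

Assume (iii). After decreasing $\gamma$, we have $w=(g^{-1}-1)\psi_{1,k}\in X$. The function $\psi=\psi_{1,k}+w$ satisfies $L_2\psi=0$, and
\[
\psi=e^{ik\cdot\xi}-Rf,\qquad f=f_{1,k}-(\Delta-\lambda)w .
\]
Thus $f=-(\Delta-\lambda)\psi=Q_2\psi$. So $\psi=\psi_{2,k}$ and $f=f_{2,k}$. Since $\widehat f=\widehat{f_{1,k}}$ on $\Gamma$, we obtain (ii).

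Now assume (ii). We shall first find the gauge function, and then the potential. Both steps use the following consequence of (\ref{cone}): for a pair in (\ref{pairs}) and $\ell(\xi)=(\xi-y)\cdot(e+\tilde e)$,
\begin{equation}
v_e=v_{\tilde e}=0\ \text{ where }\ell\le0,\qquad v'_e=v'_{\tilde e}=0\ \text{ where }\ell\ge\ell(x).\label{supp}
\end{equation}

\emph{The gauge function.} Let $r=a_2/a_1$. In the notation (\ref{zig}), put
\begin{equation}
G(y;e,e')=\prod_{i\ge0}\frac{r(z_i,p_i)}{r(z_{i+1},p_i)} .\label{G}
\end{equation}
The product converges and is not zero. If $\tilde v_e$ is the cone solution of $L_2v=\delta_y$ in the direction $e$, then (\ref{rec}) shows that $v_e(p_i)/\tilde v_e(p_i)\to G(y;e,e')$ as $i\to\infty$.

We claim that, if $L_2^tu'=0$ and $u'$ vanishes where $(\xi-y)\cdot(e-e')\ge1$, then
\begin{equation}
\langle Wv_e,u'\rangle=u'(y)\big(G(y;e,e')-1\big).\label{claim}
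\end{equation}
Indeed, only the points $z_i$ contribute to the left-hand side, and $Wv_e=L_2v_e-\delta_y$. The equation $L_2^tu'=0$ at $p_i$ reads
\[
u'(z_i)a_2(z_i,p_i)+u'(z_{i+1})a_2(z_{i+1},p_i)=0 .
\]
Therefore
\[
\sum_{i=0}^Nu'(z_i)(L_2v_e-\delta_y)(z_i)=u'(z_N)a_2(z_N,p_N)v_e(p_N)-u'(y).
\]
The same identity holds with $\tilde v_e$ in place of $v_e$, and then its left-hand side is zero. So the right-hand side above equals $u'(y)\big(v_e(p_N)/\tilde v_e(p_N)-1\big)$, and (\ref{claim}) follows.

We apply Lemma \ref{stokes} with $x=y+e_1$. For the second and third pairs in (\ref{pairs}), $\ell(x)=-1$, and $J=0$ by (\ref{supp}). For the first and fourth pairs, $\ell(x)=1$, and (\ref{claim}) applies. We have
\[
v'_{e_1}(y)=c:=1/a_2(y,x),\qquad v'_{e_2}(y)=v'_{-e_2}(y)=0 .
\]
Using both expressions in (\ref{J}) for the first pair, and the second expression for the fourth pair, we get
\begin{gather*}
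J(e_1,e_2)=-c\big(G(y;e_1,-e_2)-1\big)=-c\big(G(y;e_2,-e_1)-1\big),\\
J(-e_2,e_1)=c\big(G(y;e_1,e_2)-1\big).
\end{gather*}
The sum of these two numbers is zero. Thus
\[
G(y;e_1,e_2)=G(y;e_1,-e_2)=G(y;e_2,-e_1).
\]
Permutations and reflections of the coordinates preserve admissibility and statement (ii). Hence, for all orthogonal $e,e'$,
\[
G(y;e,e')=G(y;e,-e')=G(y;e',-e)=G(y;e',e),
\]
where the last equality is the first one with $e$ and $e'$ interchanged.

Let $\tilde y=y+e+e'$. By (\ref{G}), $G(y;e,e')/G(\tilde y;e,e')=r(y,y+e)/r(\tilde y,y+e)$. Since $G$ is symmetric in $e,e'$, we obtain
\begin{equation}
\frac{r(y,y+e)}{r(\tilde y,y+e)}=\frac{r(y,y+e')}{r(\tilde y,y+e')} .\label{flat}
\end{equation}
Call a point even or odd according to the parity of $|\xi|$. Assign the number $r(y,p)$ to each edge going from an even point $y$ to an odd point $p$, and the inverse number to the opposite edge. By (\ref{flat}), the product of these numbers around each unit square is $1$. Hence there is a function $\beta\ne0$ on $\Z^d$ with $r(y,p)=\beta(p)/\beta(y)$ for all such edges.

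For neighbouring points, $\beta(\xi')/\beta(\xi)=1+O(e^{-\gamma|\xi|})$. Since $d\ge2$, any two points with $|\xi|=N$ can be joined by a path of length $O(N)$ in the set $|\xi|\ge N$. Consequently $\beta$ tends to a non-zero constant at an exponential rate, and we may take this constant to be $1$. Put $g=1/\overline\beta$ at even points and $g=\beta$ at odd points. Since $r(p,y)=\overline{r(y,p)}$, we have $r(\xi,\xi')=\overline{g(\xi)}g(\xi')$ on all edges.

The operator $\overline g(H_1-\lambda)g+\lambda$ is admissible and has the same off-diagonal coefficients as $H_2$. It has the same amplitude as $H_1$, because (iii) implies (ii). So all the remaining assertions of the theorem will follow if we show that (ii) and $a_1=a_2$ imply $q_1=q_2$.

\emph{The potential.} Let $a_1=a_2$, so that $W$ is multiplication by $q_2-q_1$. We apply Lemma \ref{stokes} with $x=y+e_1+e_2$. For the four pairs in (\ref{pairs}), $\ell(x)=2,0,-2,0$. By (\ref{supp}), the last three numbers $J$ vanish, and only the level $\ell=1$ contributes to the first one. On this level, $v_{e_1}$ is supported at the points
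\[
p_i=y+e_1+i(e_1-e_2)=x-e_2+i(e_1-e_2),\quad i\ge0,
\]
where $v'_{e_1}=0$. Hence
\begin{equation}
\sum_{i\ge0}c_i\,(q_2-q_1)(p_i)=0,\qquad c_i=v_{e_1}(p_i)\,v'_{e_2}(p_i).\label{ray}
\end{equation}
Both factors in $c_i$ are non-zero and obey two-term recurrences of the form (\ref{rec}), for $L_1$ and $L_2^t$ respectively.

Now shift $x$ and $y$ by $e_1-e_2$. We get a relation of the form (\ref{ray}) in which the sum runs over the points $p_i$ with $i\ge1$. The recurrences along these points are the same as before, so the new coefficients are a fixed non-zero multiple of $c_i$. Thus $\sum_{i\ge1}c_i(q_2-q_1)(p_i)=0$. Comparison with (\ref{ray}) gives $q_1(y+e_1)=q_2(y+e_1)$. Since $y$ is arbitrary, $q_1=q_2$.\qed
\bigskip

\noindent\textbf{5. Appendix: }

\medskip

\noindent\textbf{Proof of Lemma \ref{geom}.} (a) For each choice of signs, the part of $\Gamma$ where $\pm k_j\in[0,\pi]$, $1\le j\le d$, is mapped homeomorphically by $c_j=\cos k_j$ onto the convex set
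\[
\Big\{c\in[-1,1]^d:\ 2\sum c_j=\lambda\Big\}.
\]
For each $j$, this set has a point with $c_j=1$ if $\lambda\ge0$, and a point with $c_j=-1$ if $\lambda<0$. So two parts that differ only in the $j$-th sign intersect, and $\Gamma$ is connected.

For the other two statements, we use the variables
\[
\sigma=\frac{k_1+k_2}2,\quad\rho=\frac{k_1-k_2}2,\quad k''=(k_3,\dots,k_d),
\]
choosing a representative of $k$ in $\C^d$. The equation of $\Gamma_c$ takes the form
\begin{equation}
\cos\sigma\cos\rho=b(k''),\qquad b(k'')=\frac14\Big(\lambda-2\sum_{j\ge3}\cos k_j\Big).\label{prod}
\end{equation}
The condition $\Im k=\eta(s,t)$ means that $\Im\sigma=s$, $\Im\rho=t$, and $k''$ is real.

(b) The reflection $k_2\to-k_2$ interchanges $s$ and $t$, so it is enough to prove the first assertion. Let $k\in\Gamma_c$ and $\Im k=\eta(s,t)$, $s\ne0$. If $\cos\rho=0$, then $b=0$, and $\sigma$ can be changed arbitrarily without leaving $\Gamma_c$. The assertion is obvious in this case.

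Let $\cos\rho\ne0$, and put $w=b/\cos\rho=\cos\sigma$. Since $s\neq0$, we have $w\notin[-1,1]$ and $\sin\sigma\ne0$. We vary the real parameters $\kappa=\operatorname{Re}\rho$ and $k''$ in a small ball, keeping $\Im\rho=t$. Then (\ref{prod}) defines $\sigma$ as a continuous function of these parameters. By the intermediate value theorem, it suffices to show that $|\Im\sigma|$ does not have a local minimum at the given point.

We have
\[
2\cosh(\Im\sigma)=N(w):=|w-1|+|w+1|>2 .
\]
The function $N$ is convex and $N(0)=2$. So it increases strictly along rays from the origin wherever $N>2$. Moreover,
\[
N(w)^2=2\big(|w|^2+1+|w^2-1|\big).
\]
Hence, for fixed $|w|$, it is a non-increasing function of $\cos(2\arg w)$.

Suppose that $N(w)$ has a local minimum at the given point. Varying only $k''$, we see that $|b|$ has a local minimum there, and $b\ne0$. This implies that
\begin{equation}
|b|<1.\label{b}
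\end{equation}
Indeed, if $b>0$, then $\cos k_j=1$ for all $j\ge3$, and $b=(\lambda-2d+4)/4<1$. The case $b<0$ is similar. (If $d=2$, then $b=\lambda/4$, and (\ref{b}) holds as well.)

Next we vary $\kappa$. Recall that
\[
\cos\rho=\cos\kappa\cosh t-i\sin\kappa\sinh t,\qquad|\cos\rho|^2=\cos^2\kappa+\sinh^2t .
\]
If $\cos^2\kappa=1$, then $w=\pm b/\cosh t\in[-1,1]$ by (\ref{b}), which is impossible. So $\cos^2\kappa$ can be increased by an arbitrarily small change of $\kappa$. Under this change, $|w|$ decreases strictly, and $\cos(2\arg w)=\cos(2\arg\cos\rho)$ does not decrease. Hence $N(w)$ decreases, which is a contradiction.

(c) In the tube $T_{B_M}$, the function $b$ is bounded uniformly in $M$, and $|\cos\sigma|\ge\sinh(M-2\varepsilon)$. So $b/\cos\sigma=O(e^{-M})$, and at each point of $\Gamma_c\cap T_{B_M}$ the variable $\rho$ is within $O(e^{-M})$ of the set $\pi/2+\pi\Z$.

Starting from such a point, move $(\sigma,k'')$ along a straight segment to $(iM,0)$. For large $M$, the equation $\cos\rho=b/\cos\sigma$ has a continuous solution along the segment that starts at the given value of $\rho$ and stays within $O(e^{-M})$ of the same zero of the cosine. We obtain a path in $\Gamma_c\cap T_{B_M}$. At its end, $\cos\rho=b(0)/\cosh M\in(-1,1)$. Thus $\rho$ is real there, and $\Im k=\eta(M,0)$.\qed

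\end{document}
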